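\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dnor}{D_G^{nor}}
\newcommand{\Dnon}{D_G^{non}}
\newcommand{\triv}{\sigma_{\mathrm{triv}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal higher order Buser inequalities]{Optimal higher order Buser inequalities for the graph connection Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, M\"unch and Peyerimhoff proved that $\lambda^\sigma_{kd}\leq 16D(kd)^2\log(2kd)(h_k^\sigma)^2$ on a $D$-regular graph with a nonnegatively curved $O(d)$ or $U(d)$ signature. We replace the factor by $40Dd^2$ and show that this is optimal, up to an absolute constant, for all $k$, $d$ and $D\geq2$. If $k\geq 2$ and the underlying graph is connected and nonnegatively curved as well, the optimal factor has order $D\min\{d,D\}$, and $h_k^\sigma$ also controls every higher eigenvalue, with a factor whose order we determine. The inequalities extend to weighted graphs. There the assumption on the underlying graph cannot be omitted: a nonnegatively curved $U(1)$ signature can hide any number of arbitrarily narrow bottlenecks.

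\smallskip
\noindent \keywordsname: connection Laplacian; Buser inequality; multi-way Cheeger constants; Bakry--\'Emery curvature; heat semigroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Attaching an orthogonal or unitary matrix to each edge of a graph produces a discrete vector bundle with a connection. Its Laplacian, the \emph{connection Laplacian} of Singer and Wu \cite{SW}, is used in synchronization problems \cite{BSS}, and it includes the signed and the magnetic Laplacians. Small eigenvalues of this operator come from regions which have little boundary and over which the connection is almost trivial. A Buser inequality says that, in nonnegative curvature, the eigenvalues are \emph{quadratically} small in these two defects. In this paper we determine how such an inequality depends on the number of regions, the rank of the bundle and the vertex degree.

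\subsection{The optimal Buser inequality}
We first state our results for an unweighted $D$-regular graph $G$ with $N$ vertices and a signature $\sigma$ with values in $O(d)$ or $U(d)$. Let $\lambda_1^\sigma\leq\dots\leq\lambda^\sigma_{Nd}$ be the eigenvalues of the normalized connection Laplacian. Liu, M\"unch and Peyerimhoff \cite{LMP} introduced Cheeger constants $h_k^\sigma$ and a curvature condition $CD^\sigma(0,\infty)$, both recalled in Section \ref{sec:setting}. Their main result \cite[Theorems 1.1 and 5.1]{LMP} is that this condition implies
\begin{equation}\label{eq:LMP}
\lambda_{kd}^\sigma\leq 16D(kd)^2\log(2kd)\,(h_k^\sigma)^2 .
\end{equation}
Under the same hypothesis, we prove the following.

\begin{thm}[Optimal higher order Buser inequalities]\label{thm:introA}
Let $CD^\sigma(0,\infty)$ hold and let $1\leq k\leq N$. Then
\begin{equation}\label{eq:introA}
\lambda_{kd}^\sigma\leq 40\,D\,d^2\,(h_k^\sigma)^2 .
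\end{equation}
More generally, for $1\leq j\leq d$,
\begin{equation}\label{eq:introAj}
\lambda_{kj}^\sigma\leq 40\,D\Big(\frac{d}{d-j+1}\Big)^2(h_k^\sigma)^2 .
\end{equation}
For $k=1$ the number $40$ can be replaced by $10$. There is no choice of $k,d,j$ and $D\geq 2$ for which it can be replaced by a number below $9/4$.
\end{thm}

This improves (\ref{eq:LMP}) for every $k$ and $d$. By (\ref{eq:introAj}), the rank matters only for the last of the $kd$ eigenvalues: the first half of them are at most $160D(h^\sigma_k)^2$. The all-negative signature $-\triv$ gives an estimate at the top of the spectrum $\lambda_1\leq\dots\leq\lambda_N$ of the normalized graph Laplacian.

\begin{coro}[Higher order dual Buser inequalities]
If $CD^{-\triv}(0,\infty)$ holds, then $2-\lambda_{N-k+1}\leq 40D(h_k^{-\triv})^2$ for $1\leq k\leq N$.
\end{coro}

The original inequality is due to Buser \cite{Buser}. Ledoux \cite{Ledoux} gave a dimension-free proof using the heat semigroup, which Klartag, Kozma, Ralli and Tetali \cite{KKRT} carried over to graphs. Higher order versions were obtained on manifolds by Funano \cite{Funano} and Liu \cite{Liu}, on graphs by Liu and Peyerimhoff \cite{LP}, and for magnetic Laplacians on manifolds in \cite{ELMP}. Their constants grow with $k$. In the opposite direction, Li \cite{Li} recently proved the sharp bound $h_k^2\leq C\lambda_k\log(k+1)$ for the trivial signature.

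Like \cite{LMP}, we use Ledoux's semigroup estimate. We combine it with the argument behind the easy inequality $\lambda_k\leq 2h_k$ in \cite{LOT}, which we apply to the matrix valued heat kernel in place of the Laplacian.

\subsection{Curvature of the underlying graph}
The optimal factor changes when $G$ itself satisfies the classical condition $CD(0,\infty)$. This holds for abelian Cayley graphs. It also follows from $CD^\sigma(0,\infty)$ whenever all cycles of length $3$ and $4$ have trivial signature \cite[Proposition 3.6]{LMP}.

\begin{thm}\label{thm:introB}
There are absolute constants $c,C>0$ with the following property. Let $G$ be connected, let $CD^\sigma(0,\infty)$ and $CD(0,\infty)$ hold, and let $2\leq k\leq m\leq N$. Then
\begin{align}
\lambda^\sigma_{kd}&\leq C\,D\min\{d,D\}\,(h_k^\sigma)^2,\label{eq:introB1}\\
\lambda^\sigma_{md}&\leq C\,D^2\Big(\frac mk\Big)^2(h_k^\sigma)^2.\label{eq:introB2}
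\end{align}
If $h_k^\sigma\leq ck/(mD)$, then $D^2$ can be replaced by $D$ in (\ref{eq:introB2}). Up to the value of $C$, inequality (\ref{eq:introB1}) is optimal for all $k,d$ and $D\geq 9$, and so is (\ref{eq:introB2}) for all $m>k$.
\end{thm}

For the trivial signature and $k=2$, (\ref{eq:introB2}) is the higher order Buser inequality of \cite{LP}. For $O(1)$ signatures there is a related estimate in \cite[Section 7]{LMP}, where it is also shown that the improved Cheeger inequality used in these proofs fails for $U(1)$. We proceed differently. We show that \emph{every} subset of a set $A$ of at most half the total volume can be bisected at a cost controlled by the boundary of $A$ alone (Lemma \ref{lem:bisect}).

\subsection{Bottlenecks hidden by a signature}
For $k\geq2$ the simplest extremal graphs for Theorem \ref{thm:introA} are disconnected. One might therefore expect Theorem \ref{thm:introB} to need only connectedness and $CD^\sigma(0,\infty)$. In the weighted setting of \cite{LMP}, in which we prove both theorems, this is false.

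\begin{thm}\label{thm:introC}
Fix $k,d\geq1$. Consider the connected weighted $6$-regular graphs with jump rates in $[1/2,2]$ and a $U(d)$ signature satisfying $CD^\sigma(0,\infty)$. On this class, the supremum of $\lambda^\sigma_{kd}/(h_k^\sigma)^2$ lies between two absolute positive multiples of $d^2$, while $\lambda^\sigma_{kd+1}/(h_k^\sigma)^2$ is unbounded.
\end{thm}

We do not know whether $CD(0,\infty)$ can be omitted from Theorem \ref{thm:introB} for unweighted graphs, and we do not determine the best absolute constants.

\subsection{Organization of the paper}
Section \ref{sec:setting} fixes the notation and the results quoted from \cite{LMP}. The inequalities of Theorems \ref{thm:introA} and \ref{thm:introB} are proved in Sections \ref{sec:Buser} and \ref{sec:base}, the former under an arbitrary lower curvature bound. Their optimality is shown in Section \ref{sec:examples}. The graphs of Theorem \ref{thm:introC} are constructed in Appendix \ref{app}.

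\section{The connection Laplacian and its heat semigroup}\label{sec:setting}

\subsection{Basic setting}
Let $G=(V,E,w)$ be a finite simple graph with $N$ vertices, $E\neq\emptyset$, and symmetric edge weights $w_{xy}>0$. Let $\mu:V\to\R_{>0}$ be a measure. We call $q_{xy}:=w_{xy}/\mu(x)$ the \emph{jump rates} and put
\[
\Dnor:=\max_{x\sim y}\frac1{q_{xy}},\qquad \Dnon:=\max_x\sum_{y\sim x}q_{xy},\qquad \mathcal D_G:=\Dnor\Dnon\geq1 .
\]
For the normalized Laplacian of an unweighted $D$-regular graph, $\mu\equiv D$ and $\Dnor=\mathcal D_G=D$.

Let $(\K,H)$ be $(\R,O(d))$ or $(\mathbb C,U(d))$. A \emph{signature} assigns to each oriented edge a matrix $\sigma_{xy}\in H$, with $\sigma_{yx}=\sigma_{xy}^{-1}$. For $f:V\to\K^d$ let
\[
\nabla^\sigma_{xy}f:=\sigma_{xy}f(y)-f(x),\qquad \Delta^\sigma f(x):=\sum_{y\sim x}q_{xy}\nabla^\sigma_{xy}f,
\]
and $\Vert\nabla^\sigma f\Vert_1:=\sum_{\{x,y\}\in E}w_{xy}|\nabla^\sigma_{xy}f|$. We write $(\cdot,\cdot)$ for the inner product of $\K^d$, and $\langle f,g\rangle:=\sum_x\mu(x)(f(x),g(x))$, with norm $\Vert\cdot\Vert_2$. Then
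\begin{equation}\label{eq:parts}
-\langle\Delta^\sigma f,g\rangle=\sum_{\{x,y\}\in E}w_{xy}(\nabla^\sigma_{xy}f,\nabla^\sigma_{xy}g).
\end{equation}
The eigenvalues $\lambda_1^\sigma\leq\dots\leq\lambda_{Nd}^\sigma$ of $-\Delta^\sigma$ lie in $[0,2\Dnon]$. We omit the superscript $\sigma$ for the trivial one dimensional signature $\triv$.

\subsection{Cheeger constants}
Let $|A|_{2,1}$ be the mean of the Euclidean norms of the columns of a $d\times d$ matrix $A$. For $\emptyset\neq S\subseteq V$, let $E_S$ be the set of edges inside $S$, and let $|\partial S|$ be the total weight of the edges leaving $S$. Following \cite{LMP}, put
\[
\iota^\sigma(S):=\min_{\tau:S\to H}\sum_{\{x,y\}\in E_S}w_{xy}|\sigma_{xy}\tau(y)-\tau(x)|_{2,1},\qquad
\phi^\sigma(S):=\frac{\iota^\sigma(S)+|\partial S|}{\mu(S)} .
\]
The constant $h_k^\sigma$ is the minimum of $\max_i\phi^\sigma(S_i)$ over all $k$-tuples of disjoint nonempty sets $S_1,\dots,S_k$.

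Extend a minimizing $\tau$ by zero outside $S$ and denote its columns by $\tau_S^1,\dots,\tau_S^d$. They are orthonormal at each vertex of $S$, and
\begin{equation}\label{eq:frame}
\sum_{l=1}^d\Vert\nabla^\sigma\tau^l_S\Vert_1=d\,\phi^\sigma(S)\,\mu(S).
\end{equation}

\subsection{Curvature and the heat semigroup}
Define
\begin{align*}
\Gamma^\sigma(f,g)(x)&:=\frac12\sum_{y\sim x}q_{xy}(\nabla^\sigma_{xy}f,\nabla^\sigma_{xy}g),\qquad \Gamma^\sigma(f):=\Gamma^\sigma(f,f),\\
\Gamma_2^\sigma(f)&:=\frac12\Delta\Gamma^\sigma(f)-\mathrm{Re}\,\Gamma^\sigma(f,\Delta^\sigma f).
\end{align*}
Expanding the squares gives
\begin{equation}\label{eq:carre}
2\Gamma^\sigma(f)=\Delta|f|^2-2\,\mathrm{Re}\,(f,\Delta^\sigma f).
\end{equation}
The condition $CD^\sigma(K,\infty)$ means that $\Gamma_2^\sigma(f)\geq K\Gamma^\sigma(f)$ for all $f$. It is preserved under direct sums of signatures. Multiplying $\mu$ by a constant preserves $CD^\sigma(0,\infty)$ and the quantities $\Dnor\lambda^\sigma_n$, $\Dnor h_k^\sigma$ and $\mathcal D_G$.

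Let $P_t^\sigma:=e^{t\Delta^\sigma}$ and $K\geq0$. By \cite[Theorem 3.20]{LMP}, $CD^\sigma(-K,\infty)$ implies
\[
P_t(|f|^2)-|P_t^\sigma f|^2\geq\frac{1-e^{-2Kt}}K\,\Gamma^\sigma(P^\sigma_tf),
\]
where the fraction is read as $2t$ if $K=0$. Since $K/(1-e^{-2Kt})=K+K/(e^{2Kt}-1)$, it follows that
\begin{equation}\label{eq:grad}
\Gamma^\sigma(P_t^\sigma f)\leq\Big(\frac1{2t}+K\Big)P_t(|f|^2),\qquad t>0.
\end{equation}

Write $P_t^\sigma f(x)=\sum_yp_t^\sigma(x,y)f(y)$ with $d\times d$ matrices $p_t^\sigma(x,y)$. The scalar kernel $p_t$ is stochastic, and $\mu(x)p_t(x,y)$ is symmetric in $x$ and $y$. We will use the standard diamagnetic inequality for the operator norm,
\begin{equation}\label{eq:dia}
\Vert p_t^\sigma(x,y)\Vert_{op}\leq p_t(x,y).
\end{equation}
To see it, note that the norm of each block of $\Delta^\sigma+\Dnon\mathrm I$ equals the corresponding entry of $\Delta+\Dnon\mathrm I$, and compare the exponential series.

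\section{Buser inequalities}\label{sec:Buser}

The case $K=0$ of the following result gives the inequalities of Theorem \ref{thm:introA}.

\begin{thm}[Main Theorem]\label{thm:A}
Let $(G,\mu,\sigma)$ satisfy $CD^\sigma(-K,\infty)$ with $K\geq0$. Then, for $1\leq k\leq N$ and $1\leq j\leq d$,
\[
\lambda^\sigma_{kj}\leq 40\beta^2+10\sqrt K\beta,\qquad\text{where }\ \beta:=\frac d{d-j+1}\sqrt{\Dnor}\,h_k^\sigma .
\]
If $k=1$, then $\beta$ can be replaced by $\beta/2$.
\end{thm}

We work with the nonnegative quadratic form
\[
Q_t^\sigma(f):=\langle f-P_t^\sigma f,f\rangle ,
\]
whose eigenvalues are $1-e^{-t\lambda_n^\sigma}$. Two lemmata are needed. The first is a version of Ledoux's estimate, compare \cite[Lemma 5.2]{LMP}.

\begin{lemma}\label{lem:Ledoux}
If $CD^\sigma(-K,\infty)$ holds and $|f|\leq1$, then
\[
Q_t^\sigma(f)\leq\sqrt{\Dnor}\,\big(2\sqrt t+\sqrt{2K}\,t\big)\Vert\nabla^\sigma f\Vert_1 .
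\]
\end{lemma}

\begin{proof}
By (\ref{eq:grad}), every edge satisfies
\[
|\nabla^\sigma_{xy}P^\sigma_sf|^2\leq2\Dnor\,\Gamma^\sigma(P_s^\sigma f)(x)\leq\Dnor(s^{-1}+2K).
\]
Together with (\ref{eq:parts}), this yields
\[
Q_t^\sigma(f)=-\int_0^t\langle\Delta^\sigma P_s^\sigma f,f\rangle\,ds\leq\sqrt{\Dnor}\,\Vert\nabla^\sigma f\Vert_1\int_0^t\big(s^{-1/2}+\sqrt{2K}\big)\,ds .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $f_1,\dots,f_k$ have disjoint supports, then $Q_t^\sigma(\sum_if_i)\leq2\sum_iQ_t^\sigma(f_i)$.
\end{lemma}

\begin{proof}
Since $p_t$ is stochastic and reversible, $Q_t^\sigma(f)=\sum_{x,y}\mu(x)B_{xy}(f)$, where
\[
B_{xy}(f):=\tfrac12p_t(x,y)\big(|f(x)|^2+|f(y)|^2\big)-\mathrm{Re}\,\big(p_t^\sigma(x,y)f(y),f(x)\big).
\]
By (\ref{eq:dia}), each $B_{xy}$ is a nonnegative quadratic form. Hence $B_{xy}(f+g)\leq2B_{xy}(f)+2B_{xy}(g)$. It remains to observe that at most two of the $f_i$ are nonzero on $\{x,y\}$.
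\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $t>0$, and let $\alpha$ be any nonnegative number such that $Q_t^\sigma(f)\leq\alpha\Vert\nabla^\sigma f\Vert_1$ whenever $|f|\leq1$. Let $S_1,\dots,S_k$ realize $h_k^\sigma$. The functions $\tau_{S_i}^l/\sqrt{\mu(S_i)}$, $1\leq l\leq d$, form an orthonormal basis of a space $X_i$. By (\ref{eq:frame}), the restriction of $Q_t^\sigma$ to $X_i$ has trace at most $\alpha dh_k^\sigma$. Its eigenvalues are nonnegative, so the $j$-th smallest is at most $\alpha dh_k^\sigma/(d-j+1)$.

Let $Y_i\subseteq X_i$ be spanned by the first $j$ eigenvectors of this restriction. The orthogonal sum of the $Y_i$ has dimension $kj$. Lemma \ref{lem:disjoint} and the min-max principle give
\begin{equation}\label{eq:master}
1-e^{-t\lambda^\sigma_{kj}}\leq2\alpha\,\frac{d}{d-j+1}\,h_k^\sigma .
\end{equation}
For $k=1$, Lemma \ref{lem:disjoint} is not needed and the factor $2$ can be dropped.

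We may assume $\lambda:=\lambda_{kj}^\sigma>0$. Take $t=5/(4\lambda)$ and take $\alpha$ from Lemma \ref{lem:Ledoux}. As $1-e^{-5/4}>1/\sqrt2$, we obtain
\[
\lambda\leq\sqrt{40}\,\beta\sqrt\lambda+5\sqrt K\beta\leq\frac\lambda2+20\beta^2+5\sqrt K\beta .\qedhere
\]
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Without any curvature assumption, $Q^\sigma_t(f)\leq -t\langle\Delta^\sigma f,f\rangle$, so $\alpha=2t$ is admissible. Letting $t\to0$ in (\ref{eq:master}) gives
\begin{equation}\label{eq:linear}
\lambda_{kd}^\sigma\leq4d\,h_k^\sigma .
\end{equation}
\item The factor $d^2$ comes from the averaging in $|\cdot|_{2,1}$. Let $\widehat h_k^\sigma$ be defined with the operator norm instead. Then $Q_t^\sigma(f)\leq\alpha\widehat h_k^\sigma\Vert f\Vert_2^2$ on all of $X_i$, and the same proof shows that $CD^\sigma(0,\infty)$ implies $\lambda^\sigma_{kd}\leq40\Dnor(\widehat h_k^\sigma)^2$.
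\end{enumerate}
\end{remark}

\section{Signatures on nonnegatively curved graphs}\label{sec:base}

In this section we prove the weighted form of Theorem \ref{thm:introB}.

\begin{thm}\label{thm:B}
Let $(G,\mu,\sigma)$ be connected and satisfy $CD^\sigma(0,\infty)$ and $CD(0,\infty)$. Let $2\leq k\leq m\leq N$ and $C=2\cdot10^{10}$.
\begin{enumerate}[(i)]
\item If $\Dnor\frac mkh_k^\sigma\leq10^{-5}$, then $\lambda_{md}^\sigma\leq10^8\Dnor(\frac mk)^2(h_k^\sigma)^2$.
\item In all cases, $\lambda_{md}^\sigma\leq C\,\mathcal D_G\,\Dnor(\frac mk)^2(h_k^\sigma)^2$.
\item In all cases, $\lambda_{kd}^\sigma\leq C\min\{d,\mathcal D_G\}\,\Dnor(h_k^\sigma)^2$.
\end{enumerate}
\end{thm}

These statements are invariant under rescaling $\mu$. Throughout this section we therefore assume that $\Dnor=1$, and that $G$ is connected and satisfies $CD(0,\infty)$. In particular,
\begin{equation}\label{eq:edge}
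|v(y)-v(x)|^2\leq2\Gamma(v)(x)\qquad\text{for all } v:V\to\R \text{ and } x\sim y .
\end{equation}

It is known that gradient estimates for the Poisson equation lead to isoperimetric inequalities, see for instance \cite[Section 6]{CJKS}. We need such an estimate for a source which is supported where the solution is close to its minimum. No upper bound on the solution is assumed.

\begin{lemma}\label{lem:Poisson}
Let $t\geq80$. Let $\varphi:V\to[0,1/t]$ have $\mu$-mean $c>0$, and let $v\geq0$ solve $\Delta v=\varphi-c$. If $\varphi$ vanishes on $\{v\geq2\}$, then $|v(y)-v(x)|\leq30/\sqrt t$ for all $x\sim y$.
\end{lemma}

\begin{proof}
Put $\gamma:=t\max\Gamma(v)$ and $\ell:=\sqrt{2\gamma/t}$. By (\ref{eq:edge}), $v$ changes by at most $\ell$ along an edge.

If $x$ has distance at least $2$ from the support of $\varphi$, then $\Gamma(v,\Delta v)(x)=0$, and so $\Delta\Gamma(v)(x)=2\Gamma_2(v)(x)\geq0$. If $\Gamma(v)$ is maximal at such a vertex, it is thus maximal at all its neighbors. By connectedness, the maximum is attained at a vertex $x_0$ within distance $1$ of the support of $\varphi$. Then $v(x_0)\leq2+\ell$. Since $|\Delta v|\leq1/t$, we have
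\[
P_sv(x_0)\leq a:=3+\ell\qquad\text{for }0\leq s\leq t .
\]

Next, $v^2\Delta v\leq v^2\varphi\leq4/t$, and therefore
\begin{align*}
\Delta(v^3)(x)&=3v(x)^2\Delta v(x)+\sum_{y\sim x}q_{xy}(\nabla_{xy}v)^2\big(3v(x)+\nabla_{xy}v\big)\\
&\leq\frac{12}t+\frac{2\gamma}t\big(3v(x)+\ell\big).
\end{align*}
Applying $P_s$ and integrating over $[0,t]$, we get
\[
P_t(v^3)(x_0)\leq(2+\ell)^3+12+2\gamma(3a+\ell)\leq a^3+8a\gamma .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:moment}
P_t(v^2)(x_0)\leq\sqrt{a(a^3+8a\gamma)}\leq a^2+a\sqrt{8\gamma}\leq5a^2+\gamma/2 .
\end{equation}

Finally, apply the seminorm $\sqrt{\Gamma(\cdot)(x_0)}$ to the identity $v=P_tv-\int_0^tP_s\Delta v\,ds$. Estimate (\ref{eq:grad}) for the trivial signature gives
\[
\sqrt{\frac\gamma t}\leq\sqrt{\frac{P_t(v^2)(x_0)}{2t}}+\frac1t\int_0^t\frac{ds}{\sqrt{2s}}=\sqrt{\frac{P_t(v^2)(x_0)}{2t}}+\sqrt{\frac2t},
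\]
so that $\gamma\leq P_t(v^2)(x_0)+4$. With (\ref{eq:moment}) and $a^2\leq18+2\ell^2$, this yields
\[
\gamma\leq10a^2+8\leq188+40\gamma/t .
\]
Since $t\geq 80$, we conclude that $\gamma\leq376$ and $\ell\leq30/\sqrt t$.
\end{proof}

In the next lemma, nothing is assumed about the boundary of $R$.

\begin{lemma}[Bisection]\label{lem:bisect}
Let $t\geq80$, let $A\subseteq V$ satisfy $\mu(A)\leq\mu(V)/2$, and put $\varepsilon:=90\sqrt t\,|\partial A|$. Every nonempty $R\subseteq A$ can be written as $R=R_1\sqcup R_2$ with
\[
|\mu(R_i)-\mu(R)/2|\leq\varepsilon\quad(i=1,2)\qquad\text{and}\qquad\langle P_t\one_{R_1},\one_{R_2}\rangle\leq\varepsilon .
\]
\end{lemma}

\begin{proof}
For $v:V\to\R$, let $\mathrm{med}(v)$ be the least $s$ with $\mu(R\cap\{v\leq s\})\geq\mu(R)/2$. This is a value of $v$ on $R$. The functional $\mathrm{med}$ is monotone and commutes with adding constants, so it is continuous.

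For $\varphi\in[0,1/t]^V$ with mean $c$, let $v_\varphi$ be the unique solution of $\Delta v=\varphi-c$ with $\mathrm{med}(v)=1$. By Brouwer's theorem, the continuous map $\varphi\mapsto t^{-1}\one_R\,(1-|v_\varphi-1|)_+$ has a fixed point $\varphi$. Put
\[
v:=v_\varphi,\qquad b:=t\varphi=\one_R\,(1-|v-1|)_+,\qquad \Phi:=\sum_x\mu(x)b(x)=tc\,\mu(V).
\]
We have $b=1$ on the nonempty set $R\cap\{v=1\}$, so $c>0$. At a minimum point of $v$ we have $\Delta v\geq0$, hence $\varphi>0$, hence $v>0$. Thus Lemma \ref{lem:Poisson} applies. Since $\Delta v=-c$ outside $A$,
\begin{equation}\label{eq:flux}
\Phi\leq2tc\,\mu(V\setminus A)=2t\sum_{\substack{x\notin A,\ y\in A\\ x\sim y}}w_{xy}\big(v(x)-v(y)\big)\leq60\sqrt t\,|\partial A| .
\end{equation}

Let $R_1:=R\cap\{v\leq1\}$ and $R_2:=R\cap\{v>1\}$. By the definition of the median,
\[
0\leq\mu(R_1)-\mu(R)/2\leq\mu(R\cap\{v=1\})\leq\Phi\leq\varepsilon .
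\]
Put $u:=\min\{v,2\}$. For $x\in R_1$ and $y\in R_2$ we have $b(x)+b(y)=2-(u(y)-u(x))$, which implies
\[
1\leq b(x)+b(y)+\tfrac14(u(y)-u(x))^2 .
\]
Multiply by $\mu(x)p_t(x,y)$ and sum over these pairs. Since
\[
Q_t(u)=\frac12\sum_{x,y\in V}\mu(x)p_t(x,y)(u(y)-u(x))^2,
\]
we get $\langle P_t\one_{R_1},\one_{R_2}\rangle\leq\Phi+\frac14Q_t(u)$. On each edge $(\nabla_{xy}u)^2\leq\nabla_{xy}u\,\nabla_{xy}v$, so (\ref{eq:parts}) gives
\[
Q_t(u)\leq-t\langle\Delta u,u\rangle\leq-t\langle\Delta v,u\rangle=t\langle c-\varphi,u\rangle\leq2\Phi .
\]
Hence $\langle P_t\one_{R_1},\one_{R_2}\rangle\leq\frac32\Phi\leq\varepsilon$ by (\ref{eq:flux}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $h:=h_k^\sigma$. It is positive, as $G$ is connected and $k\geq2$.

(i) Choose a power of two $M$ with $4m/k\leq M<8m/k$, and define $t$ by
\[
\sqrt t=\frac1{1080\,Mh}.
\]
Our hypothesis gives $Mh<8\cdot10^{-5}$, so $t\geq80$. Among $k$ disjoint sets realizing $h$, we can select $k-1$ of measure at most $\mu(V)/2$. Let $A$ be one of them. The number $\varepsilon$ in Lemma \ref{lem:bisect} satisfies
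\[
\varepsilon\leq90\sqrt t\,h\mu(A)=\frac{\mu(A)}{12M}.
\]

Bisect $A$, then both parts, and so on, for $\log_2M$ rounds, always using Lemma \ref{lem:bisect} with the same set $A$. By induction, after $i$ rounds each part has measure at least $2^{-i}\mu(A)-2\varepsilon>0$. We arrive at a partition $\mathcal R$ of $A$ into $M$ sets, each of measure at least $\mu(A)/(2M)$. Any two of them were separated by exactly one of the $M-1$ bisections. Hence (\ref{eq:dia}) gives, for each $f=\tau_A^l$,
\begin{align*}
\sum_{R\in\mathcal R}Q_t^\sigma(\one_Rf)-Q_t^\sigma(f)&=\sum_{R\neq R'}\langle P_t^\sigma(\one_Rf),\one_{R'}f\rangle\\
&\leq\sum_{R\neq R'}\langle P_t\one_R,\one_{R'}\rangle\leq2(M-1)\varepsilon ,
\end{align*}
where the pairs $(R,R')$ are ordered. We sum over $l$ and use Lemma \ref{lem:Ledoux} and (\ref{eq:frame}):
\[
\sum_{l=1}^d\sum_{R\in\mathcal R}\frac{Q_t^\sigma(\one_R\tau_A^l)}{\mu(R)}\leq2Md\sqrt t\,h\,\big(2+180(M-1)\big)\leq\frac{Md}3 .
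\]

As $A$ runs through the selected sets, the functions $\one_R\tau^l_A/\sqrt{\mu(R)}$ form an orthonormal system of size $n=(k-1)Md\geq2md$. On its span, $Q_t^\sigma$ has trace at most $n/3$. So the $md$-th smallest eigenvalue of this restriction is at most $(n/3)/(n-md+1)\leq2/3$. By the min-max principle, $1-e^{-t\lambda^\sigma_{md}}\leq2/3$, that is,
\[
\lambda_{md}^\sigma\leq\frac{\log3}t\leq8640^2\log3\,\Big(\frac mk\Big)^2h^2\leq10^8\Big(\frac mk\Big)^2h^2 .
\]

(ii) By (i), we may assume $\frac mkh>10^{-5}$. Then $\lambda^\sigma_{md}\leq2\Dnon=2\mathcal D_G\leq C\mathcal D_G(\frac mk)^2h^2$.

(iii) By (i) with $m=k$, we may assume $h>10^{-5}$. Then (\ref{eq:linear}) gives $\lambda_{kd}^\sigma\leq4\cdot10^5dh^2$. Combine this with (ii).
\end{proof}

\section{Examples on abelian Cayley graphs}\label{sec:examples}

Consider a Cayley graph of an abelian group with a one dimensional signature. Suppose that $q_{x,x+a}=q_a$ and $\sigma_{x,x+a}=s_a$ depend only on the generator $a$. We do not require $q_a=q_{-a}$. The operators $\nabla_af(x):=s_af(x+a)-f(x)$ commute with each other and with $\Delta^\sigma$. Applying (\ref{eq:carre}) to each $\nabla_af$, we find
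\begin{equation}\label{eq:abelian}
\Gamma_2^\sigma(f)=\frac12\sum_aq_a\Gamma^\sigma(\nabla_af)=\frac14\sum_{a,b}q_aq_b|\nabla_b\nabla_af|^2\geq0 .
\end{equation}
For the trivial signature this computation is well known, see \cite{KKRT}. It shows that all graphs in this section satisfy both $CD^\sigma(0,\infty)$ and $CD(0,\infty)$.

The examples below are unweighted and $D$-regular, and $\times$ denotes the Cartesian product. By scale invariance we may take $\mu\equiv1$, so that $\Dnor=1$ and $\mathcal D_G=D$.

\begin{example}[Optimality of Theorem \ref{thm:introA}]
Let $G$ consist of $k$ disjoint copies of $\mathcal C_3\times K_2^{D-2}$. Let $\sigma_1$ be $-1$ on the triangle edges and $1$ elsewhere. Then $\lambda_1^{\sigma_1}=1$, while the trivial signature has $\lambda_{k+1}\geq2$. Put $r:=d-j+1$ and $\sigma:=\triv^{\oplus(j-1)}\oplus\sigma_1^{\oplus r}$. Exactly $k(j-1)$ eigenvalues of $-\Delta^\sigma$ are smaller than $1$.

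We can switch $\sigma_1$ so that its only negative edges are one edge in each triangle. Using the components as test sets, we get $h_k^\sigma\leq2r/(3d)$. Therefore
\[
\lambda^\sigma_{kj}\geq1\geq\frac94\Big(\frac d{d-j+1}\Big)^2(h_k^\sigma)^2 .
\]
For $k=1$ the graph is connected, so the assumption $k\geq2$ in Theorem \ref{thm:introB} is necessary.
\end{example}

\begin{example}[Optimality of Theorem \ref{thm:introB}]
Let $G=\mathcal C_n\times K_p$, where $\mathcal C_2:=K_2$. Given $D\geq9$, choose $p\in\{D-1,D\}$ so that $G$ is $D$-regular. The trivial signature has $\lambda_{n+1}\geq p$.

For $m>k\geq 2$, take $n=m-1$ and the trivial signature of rank $d$. Choosing $k$ disjoint arcs of the cycle shows that $h^\sigma_k\leq2/\lfloor n/k\rfloor\leq4k/m$. Hence
\[
\lambda^\sigma_{md}\geq p\geq\frac p{16}\Big(\frac mk\Big)^2(h_k^\sigma)^2 .
\]

For $m=k\geq2$, take $n=k$ and $b:=\min\{d,\lfloor p/8\rfloor\}$. View $K_p$ as a Cayley graph of $\Z/p\Z$. Let $\sigma_1$ be $-1$ on its generators $\pm1,\dots,\pm b$ and $1$ on all other edges of $G$. On $K_p$, the trivial character has eigenvalue $4b$, and every other character has eigenvalue at least $p-4b\geq4b$. So $\lambda_1^{\sigma_1}=4b$. For $\sigma:=\triv^{\oplus(d-1)}\oplus\sigma_1$, at most $k(d-1)$ eigenvalues are smaller than $4b$. The $k$ copies of $K_p$ give $h_k^\sigma\leq2+2b/d\leq4$. Hence
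\[
\lambda^\sigma_{kd}\geq4b\geq\frac14\min\{d,\lfloor p/8\rfloor\}\,(h_k^\sigma)^2 .
\]

Finally, long cycles have $\lambda_m\asymp m^2/N^2$ and $h_k\asymp k/N$. Thus the order of Theorem \ref{thm:B} (i) is optimal as well.
\end{example}

\appendix

\section{Connected graphs with hidden bottlenecks}\label{app}

\begin{thm}\label{thm:C}
There is an absolute constant $c>0$ with the following property. Let $k,d\geq1$ and $0\leq r\leq d$ be integers, and let $0<\epsilon\leq1$. Then there is a connected weighted $6$-regular graph with jump rates in $[1/2,2]$ and a $U(d)$ signature $\sigma$ satisfying $CD^\sigma(0,\infty)$, such that
\[
h_k^\sigma\leq4\epsilon+\frac{7r}d\qquad\text{and}\qquad\lambda^\sigma_{k(d-r)+1}\geq c .
\]
If $d-r$ is even, the same holds with $O(d)$ in place of $U(d)$.
\end{thm}

Theorem \ref{thm:introC} follows from Theorem \ref{thm:A} and the two choices $r=1$, $\epsilon=1/d$ and $r=0$, $\epsilon\to0$. The choice $r\in\{d-j+1,d-j+2\}$ with $d-r$ even and $\epsilon=1/d$ shows that the order of Theorem \ref{thm:A} for $K=0$ is optimal among connected graphs, for all $k,d,j$ and both groups.

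The construction was suggested by two known examples. A triangle with any nontrivial $U(1)$ signature has positive curvature \cite[Section 3.5]{LMP}, and there is an infinite $4$-regular connection graph of positive curvature \cite[Section 8]{HL}. Positivity of the second kind lets us create a bottleneck. Positivity of the first kind lets us connect it to regions where the signature is almost trivial.

\subsection{A weighted line}
On $\Z$, join $x$ to $x\pm1$ and $x\pm2$. Given $\delta\geq0$, a $1$-Lipschitz function $\rho$ and a real function $\theta$, set
\begin{equation}\label{eq:line}
\mu(x)=e^{-2\delta\rho(x)},\quad w_{xy}=e^{-\delta(\rho(x)+\rho(y))},\quad\sigma_{x,x+1}=1,\quad\sigma_{x-1,x+1}=e^{i\theta(x)} .
\end{equation}
The jump rates are $q_{xy}=e^{\delta(\rho(x)-\rho(y))}$. We regard $F_x(f):=\Gamma_2^\sigma(f)(x)$ as a Hermitian form in the values of $f$ on $W_x:=\{x-4,\dots,x+4\}$. It depends only on the rates and the signature inside $W_x$, and does so continuously.

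\begin{lemma}\label{lem:line}
There is $\delta\in(0,1/4]$ for which the following statements hold.
\begin{enumerate}[(i)]
\item If $\rho$ is affine on $W_x$ and $\theta$ is a constant in $(0,\pi]$, then $F_x$ is positive definite.
\item If $|\theta-\pi|\leq\delta$ on $W_x$, then $F_x$ is positive definite for every $\rho$.
\item If $\rho(y)=|y|$, $\theta\equiv0$ and $|x|\leq3$, then $F_x\geq0$, and its kernel consists of the constants.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This holds for every $\delta\geq0$. Take $x=0$ and $s=e^{i\theta}\neq1$. By (\ref{eq:abelian}), $F_0\geq0$, and $F_0(f)=0$ forces $\nabla_b\nabla_af(0)=0$ for all $a,b\in\{\pm1,\pm2\}$. The choices $a,b=\pm1$ give $f(y)=\alpha+\beta y$ for $|y|\leq2$. Then $\nabla_2\nabla_{-1}f(0)=(1-s)\beta$, so $\beta=0$. Next, $\nabla_2\nabla_{-2}f(0)=|1-s|^2\alpha$, so $\alpha=0$. The pairs $(a,b)=\pm(1,2)$ and $\pm(2,2)$ now give $f(\pm3)=f(\pm4)=0$.

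(ii) For small $\delta$, this follows by continuity from (i) with $\delta=0$ and $\theta\equiv\pi$.

(iii) The constants lie in the kernel for every $\delta$, and we work modulo constants. For $\delta=0$, (\ref{eq:abelian}) shows that $F_x\geq0$, with kernel spanned by $\xi(y):=y$. By first order perturbation of a simple eigenvalue, it suffices to show that $F_x(\xi)$ has positive derivative at $\delta=0$. With sums over $a\in\{\pm1,\pm2\}$, we have
\begin{align*}
\Delta\xi&=-\delta M_1+O(\delta^2),& M_1(y)&:=\sum_aa\,|y+a|,\\
\Gamma(\xi)&=5-\delta M_2+O(\delta^2),& M_2(y)&:=\frac12\sum_aa^2(|y+a|-|y|).
\end{align*}
The function $M_1$ is odd and $M_2$ is even. The pair $(M_1,M_2)$ equals $(0,9)$ at $y=0$, $(6,4)$ at $y=1$, and $(10,0)$ for $y\geq2$. Therefore
\[
2\,\frac{d}{d\delta}\Big|_{\delta=0}F_x(\xi)=\sum_a\big(M_2(x)-M_2(x+a)+aM_1(x+a)\big)
\]
equals $80$, $45$, $11$, $4$ for $|x|=0,1,2,3$, respectively. So (iii) holds for all small $\delta>0$.
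\end{proof}

We fix this $\delta$ from now on.

\subsection{The product with a triangle}
Take the Cartesian product of the line with the triangle $\Z_3:=\Z/3\Z$. Each horizontal copy of the line carries the data (\ref{eq:line}). The vertical edge from $(x,z)$ to $(x,z+1)$ gets weight $\mu(x)$, hence rate $1$, and a constant signature $e^{i\omega}$.

Let $\nabla_{\pm1}$ now denote the vertical differences, and let $T_z$ be the form $\Gamma_2^\sigma(\cdot)(z)$ of the triangle. It is nonnegative by (\ref{eq:abelian}). Split $\Delta$, $\Delta^\sigma$ and $\Gamma^\sigma$ into horizontal and vertical parts. Since horizontal and vertical differences commute, the two mixed terms are computed as in (\ref{eq:abelian}), compare \cite[Appendix A]{LMP}. The result is
\begin{equation}\label{eq:product}
\Gamma_2^\sigma(f)(x,z)=F_x(f(\cdot,z))+T_z(f(x,\cdot))+\frac12\sum_{y\sim x}\sum_{a=\pm1}q_{xy}\big|\nabla^\sigma_{xy}(\nabla_af)(\cdot,z)\big|^2 .
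\end{equation}
In particular, $\Gamma_2^\sigma(\cdot)(x,z)\geq0$ whenever $F_x\geq0$.

\begin{lemma}\label{lem:well}
Let $\rho(y)=|y|$ and $\omega=\epsilon\in(0,1]$. There is $\eta\in(0,\epsilon]$ such that $\Gamma_2^\sigma(\cdot)(x,z)\geq0$ whenever $|x|\leq3$ and $|\theta|\leq2\eta$ on $W_x$.
\end{lemma}

\begin{proof}
We first check that $T_z$ is positive definite. Take $z=0$. If $T_0(g)=0$, then by (\ref{eq:abelian}) the function $\tilde g(n):=e^{in\epsilon}g(n)$ is affine on $\{-2,\dots,2\}$. It also satisfies $\tilde g(n+3)=e^{3i\epsilon}\tilde g(n)$ for $n=-2,-1$. As $e^{3i\epsilon}\neq1$, subtracting these two relations shows that its slope is zero, and then $g=0$.

By continuity, it suffices to show that for $\theta\equiv0$ the form (\ref{eq:product}) is positive definite in the values of $f$ on the ball of radius $2$ about $(x,z)$. All three terms are nonnegative. Suppose that they vanish. The second gives $f(x,\cdot)=0$. By Lemma \ref{lem:line} (iii), $f(\cdot,z)$ is constant on $W_x$, hence zero. The third term then gives $f(y,z\pm1)=0$ for all $y\sim x$. So $f$ vanishes on the whole ball.
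\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\eta$ from Lemma \ref{lem:well}, and let $L$ be a large integer. We carry out the construction above over $\Z/2kL\Z$, with $\rho(x)\in[0,L]$ the usual distance from $x$ to $2L\Z$. The product graph is connected and $6$-regular, and its rates lie in $[e^{-2\delta},e^{2\delta}]\subseteq[1/2,2]$. We consider two signatures on it:
\[
\sigma_0:\quad\theta=\eta+(\pi-\eta)\frac\rho L,\ \ \omega=\epsilon;\qquad\qquad\sigma_1:\quad\theta\equiv\pi,\ \ \omega=\pi .
\]

\emph{Curvature.} For $\sigma_1$, nonnegativity follows from Lemma \ref{lem:line} (ii) and (\ref{eq:product}). For $\sigma_0$ and large $L$, there are three cases.
\begin{itemize}
\item If $\rho(x)\leq3$, then $|\theta|\leq\eta+7\pi/L\leq2\eta$ on $W_x$, and Lemma \ref{lem:well} applies.
\item If $\rho(x)\geq L-3$, then $|\theta-\pi|\leq7\pi/L\leq\delta$ on $W_x$, and Lemma \ref{lem:line} (ii) applies.
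\item Otherwise $\rho$ is affine with slope $\pm1$ on $W_x$, and there $\theta$ is within $4\pi/L$ of a constant in $[\eta,\pi]$. The forms in Lemma \ref{lem:line} (i) are uniformly positive definite on this compact interval. Hence $F_x\geq0$ at all these vertices once $L$ is large.
\end{itemize}

\emph{Cheeger constants.} For $n\in\Z/k\Z$, let
\[
S_n:=\{2nL-L,\dots,2nL+L-1\}\times\Z_3 .
\]
As $L\to\infty$, the $\mu$-mean of $\rho$ over $S_n$ stays bounded, and $|\partial S_n|/\mu(S_n)\to0$. Moreover, $w_{x-1,x+1}\leq2\mu(x)$. Adding the contributions of the vertical edges, the edges $\{x-1,x+1\}$ and the boundary, we obtain for large $L$
\begin{equation}\label{eq:cost}
\frac{\Vert\nabla^{\sigma_0}\one_{S_n}\Vert_1}{\mu(S_n)}\leq\epsilon+2\eta+o(1)\leq4\epsilon,\qquad
\frac{\Vert\nabla^{\sigma_1}\one_{S_n}\Vert_1}{\mu(S_n)}\leq2+4+o(1)\leq7 .
\end{equation}

\emph{Eigenvalues.} By (\ref{eq:parts}), deleting edges while keeping $\mu$ cannot increase any eigenvalue. Keeping only the vertical triangles, we get $\lambda_1^{\sigma_1}\geq1$.

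For $\sigma_0$, keep only the vertical edges and the edges between consecutive integers in each block $S_n$. This leaves $k$ copies of the product of the triangle with the path $\{-L,\dots,L-1\}$, on which $\mu(x)=e^{-2\delta|x|}$ and the signature is trivial. Let $f$ be a function on this path with $f(0)=0$, and put $g(x):=e^{-\delta|x|}f(x)$. For $x\geq0$,
\[
\sqrt{w_{x,x+1}}\,\big(f(x+1)-f(x)\big)=e^{\delta/2}g(x+1)-e^{-\delta/2}g(x),
\]
and symmetrically on the negative half. The triangle inequality in $\ell^2$, applied on each half, gives
\[
\sum_xw_{x,x+1}|f(x+1)-f(x)|^2\geq(e^{\delta/2}-e^{-\delta/2})^2\sum_x|g(x)|^2\geq\delta^2\Vert f\Vert_2^2 .
\]
So the second eigenvalue of the path is at least $\delta^2$. The triangle has eigenvalues $2-2\cos(\epsilon+2\pi z/3)$, $z\in\Z_3$, and two of them are at least $1$. Hence $\lambda_{k+1}^{\sigma_0}\geq\delta^2$.

\emph{Conclusion.} The signature $\sigma:=\sigma_0^{\oplus(d-r)}\oplus\sigma_1^{\oplus r}$ satisfies $CD^\sigma(0,\infty)$, and at most $k(d-r)$ of its eigenvalues are smaller than $c:=\delta^2$. Choosing $\tau\equiv\mathrm I_d$ on each $S_n$, we get $h_k^\sigma\leq4\epsilon+7r/d$ from (\ref{eq:cost}).

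Finally, $\sigma_1$ is real, and $\sigma_0$ can be viewed as an $O(2)$ signature. This preserves the curvature condition and the edge costs, and doubles each multiplicity. If $d-r$ is even, we use $(d-r)/2$ copies of it and $r$ copies of $\sigma_1$.
\end{proof}

\end{document}
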